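\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tO}{\mathsf{O}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tJ}{\mathsf{J}}
\newcommand{\ce}{\mathbf{e}}
\newcommand{\ct}{\mathbf{t}}
\newcommand{\cb}{\mathbf{b}}
\newcommand{\cd}{\mathbf{d}}
\newcommand{\cf}{\mathbf{f}}
\newcommand{\Gb}{\mathfrak{G}^{(\beta)}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\SPD}{\mathrm{SPD}}
\newcommand{\MBPD}{\mathrm{MBPD}}
\newcommand{\SBPD}{\mathrm{SBPD}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}

\title{Bumpless Pipedreams, Co-permutations and Double Weights}
\author{Claude}
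\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use local Yang--Baxter moves to build a bijection from bumpless pipedreams to pipedreams, neither assumed reduced. It preserves the permutation and both sets of weights of the double Grothendieck polynomial. On marked bumpless pipedreams it also preserves Weigandt's co-permutation, which the bijection of Huang, Shimozono and Yu does not. In the reduced case it agrees with their bijection and with that of Gao and Huang, so these two coincide.
\end{abstract}

\maketitle

\section{Introduction}

Let $\partial_i=(1-s_i)/(x_i-x_{i+1})$ act on the $x$ variables of $\mathbb Z[\beta][x,y]$. The \emph{double $\beta$-Grothendieck polynomials} for $w\in S_n$ are determined by
\[
\Gb_{w_0}=\prod_{i+j\le n}(x_i+y_j+\beta x_iy_j),\qquad
\Gb_{ws_i}=\partial_i\big((1+\beta x_{i+1})\Gb_w\big)\ \text{ if } ws_i<w.
\]
They have a pipedream formula \cite{FK,KM} and a bumpless pipedream formula \cite{W1}. At $\beta=0$ only reduced diagrams survive, and one obtains formulas for Schubert polynomials \cite{BB,LLS}.

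In the reduced case, Gao and Huang \cite{GH} matched the two kinds of diagrams by a bijection $\varphi$ that preserves the $x$-weight. Knutson and Udell \cite{KU} connected the two formulas for double Schubert polynomials through hybrid pipedreams. In the general case, Huang, Shimozono and Yu \cite{HSY} found a bijection $\Phi$ from marked bumpless pipedreams to pipedreams that preserves the permutation and the $x$-weight. They announced, for a later paper, that $\Phi$ restricts to $\varphi$. Weigandt \cite{W2} then attached a second permutation to each diagram, its \emph{co-permutation}, which governs the change of basis between Schubert and Grothendieck polynomials. She proved that $\varphi$ preserves it.

We show that $\Phi$ does not preserve co-permutations, and we construct a bijection that does. The same construction keeps track of the $y$ variables, and so gives a bijection between the two formulas for $\Gb_w(x;y)$, a possibility raised in \cite[\S6]{W1}. We also prove the announced agreement of $\Phi$ with $\varphi$.

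The plan of pushing weight down one row at a time is taken from \cite{HSY}. We carry it out with a bijective form of the Yang--Baxter equation. For that equation in this setting see \cite{FK,BSc,BFHTW}, and for the idea of turning such equations into local moves see \cite{BP}. Two kinds of marks were used on reduced bumpless pipedreams by Huang \cite{Hu}, and on pipedreams by Dennin \cite{De}, whose flow operators are pipedream counterparts of our trains.

\subsection{Super pipedreams}
The \emph{product} of a word $a_1\cdots a_\ell$ always means the Demazure product $s_{a_1}*\cdots*s_{a_\ell}$. It obeys the braid and commutation relations and $s_a*s_a=s_a$.

A \emph{super pipedream} $Q$ assigns a subset of $\{x,y\}$, its set of \emph{marks}, to each cell $(i,j)$ with $i,j\ge1$ and $i+j\le n$. Marked cells are \emph{crosses} and the others are \emph{bumps}. A cross at $(i,j)$ has \emph{letter} $i+j-1$. The permutation $w(Q)$ is the product of the letters, read from the top row down and from right to left in each row.

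Let $\SPD(n)$ be the set of super pipedreams. Those without $y$-marks form the set $\PD(n)$ of ordinary pipedreams. Recording the row and letter of each cross identifies $\PD(n)$ with the reverse compatible pairs of \cite{HSY}.

\subsection{Super bumpless pipedreams}
We name the six tiles by their occupied edges.
\[
\begin{array}{c|c|c|c|c|c}
\tO&\tH&\tV&\tP&\tR&\tJ\\ \hline
\text{none}&\text{left, right}&\text{top, bottom}&\text{all four}&\text{right, bottom}&\text{top, left}
\end{array}
\]
A \emph{bumpless pipedream} is an $n\times n$ array of tiles that agree along shared edges, with the right and bottom borders occupied and the other two borders empty. The \emph{height} of a tile is the number of occupied top edges in its row weakly to its left. The letter of a $\tP$ is its height. The permutation $w(D)$ is the product of these letters, read from the bottom row up and from left to right in each row. This is the usual permutation, obtained by ignoring repeated crossings.

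A \emph{super bumpless pipedream} has in addition a nonempty subset of $\{x,y\}$ on each $\tO$ and an arbitrary subset on each $\tJ$. These form the set $\SBPD(n)$. Those without $y$-marks form the set $\MBPD(n)$ of marked bumpless pipedreams. The only one without any marks is the identity diagram $D_{\id}$. We call $D$ \emph{reduced} if its word is reduced, each $\tO$ has exactly one mark, and no $\tJ$ is marked.

For a diagram of either kind, $|\cdot|$ is the number of marks. The weight $\wt$ is the product of an $x_i$ for each $x$-mark in row $i$ and a $y_j$ for each $y$-mark in column $j$. Expanded into monomials, the two formulas read
\[
\Gb_w=\sum_{w(Q)=w}\beta^{|Q|-\ell(w)}\wt(Q)=\sum_{w(D)=w}\beta^{|D|-\ell(w)}\wt(D).
\]

\subsection{Co-permutations}
For $Q\in\PD(n)$, obtain $Q^*$ by reversing each row and exchanging crosses with bumps. For $D\in\MBPD(n)$, obtain $D^*$ by reversing each row and exchanging $\tO$ with $\tH$, $\tV$ with $\tP$, and marked $\tJ$ with unmarked $\tJ$. On edges, this is a reflection followed by toggling every left and right edge. On alternating sign matrices it is just the reflection.

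The \emph{co-permutations} are $w^*(Q)=w(Q^*)$ and $w^*(D)=w(D^*)$. They are those of \cite{W2} up to multiplication by $w_0$ and a transposition of the diagrams, since that paper uses column weights.

\begin{thm}\label{T:main}
The map $\Theta:\SBPD(n)\to\SPD(n)$ defined in Section~\ref{S:bijection} is a bijection with the following properties.
\begin{itemize}
\item[(a)] It preserves the permutation and the weight in both $x$ and $y$.
\item[(b)] Its restriction $\MBPD(n)\to\PD(n)$ also preserves the co-permutation.
\item[(c)] If $D\in\MBPD(n)$ is reduced, then $\Theta(D)=\Phi(D)=\varphi(D)$.
\end{itemize}
\end{thm}

Section~\ref{S:example} shows that (b) fails for $\Phi$ when $n=6$. Part (b) says in particular that the triple $(w,w^*,\wt)$ has the same distribution on $\MBPD(n)$ and $\PD(n)$. It also yields a bijection that respects the involution itself.

\begin{cor}\label{C:mirror}
There is a bijection $\MBPD(n)\to\PD(n)$ that extends $\varphi$, preserves permutations and weights, and commutes with the involutions $D\mapsto D^*$ and $Q\mapsto Q^*$.
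\end{cor}

\begin{rem}
No bijection satisfying (a) can preserve the co-permutation of the underlying diagram on all of $\SBPD(n)$. Take $w=132$ and the diagram whose only $\tO$ is at $(2,2)$. With the mark $x$ it must go to a single cross at $(2,1)$, and with the mark $y$ to a single cross at $(1,2)$. These have co-permutations $312$ and $132$.
\end{rem}

\section{Terminology on tiles and carriers}

\subsection{Tile notation}
We write $\tO_{\alpha\eta}$ and $\tJ_{\alpha\eta}$ for tiles with $\alpha$ marks $x$ and $\eta$ marks $y$. Here $\alpha,\eta\in\{0,1\}$, and $\tO_{00}$ is excluded. A \emph{domino} $X/Y$ is a tile $X$ directly above a tile $Y$. Ignoring marks, there are $18$ dominoes.

\emph{Transposition} reflects a diagram in the main diagonal and exchanges the marks $x$ and $y$. It inverts the permutation.

\subsection{Carriers}
A \emph{row carrier} is a vertex inserted between two neighboring dominoes. It has an upper and a lower edge on each side. Its possible states, with their occupied edges, are as follows, where $\epsilon\in\{0,1\}$.
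\[
\begin{array}{l|ccccc}
&\ce&\ct&\cb_\epsilon&\cd&\cf_\epsilon\\ \hline
\text{left edges}&\text{none}&\text{upper}&\text{lower}&\text{upper}&\text{both}\\
\text{right edges}&\text{none}&\text{upper}&\text{lower}&\text{lower}&\text{both}\\
\text{number of $x$-marks}&0&0&\epsilon&1&\epsilon
\end{array}
\]
The two pipes cross in $\cf_1$ and do not cross in $\cf_0$. A \emph{column carrier} is the transpose of a row carrier, and its states have the same names.

An array of tiles and carriers has a word, defined as follows. Take a cut joining the northwest corner to the southeast corner, and sweep it from the southwest border to the northeast border, passing one tile or carrier at a time. On passing a $\tP$ or an $\cf_1$, record $j$ if it involves the $j$th and $(j+1)$st occupied edges of the cut. Different sweeps give words related by commutations, and for a bumpless pipedream we recover the word defined above. Hence we may replace a part that can be swept in one stretch by another with the same outer edges and the same product, without changing the total product.

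An array with carriers is \emph{reduced} if it satisfies the earlier definition and contains no $\cb_1$.

\section{Local moves and trains}

\subsection{Table of cases}
An \emph{input} is a row carrier followed by a domino whose lower tile has no $x$-mark. An \emph{output} is a domino whose upper tile has no $x$-mark, followed by a row carrier. Table~\ref{Tab:moves} sends each input to an output.

\begin{table}[ht]
{\small
\[
\begin{array}{r@{\quad}l@{\ \to\ }l@{\qquad}r@{\quad}l@{\ \to\ }l}
1&\ce,\ \tO_{\alpha\eta}/\tO_{01}&\tO_{01}/\tO_{\alpha\eta},\ \ce
&14&\cb_\epsilon,\ \tV/\tP&\tV/\tP,\ \cb_\epsilon\\
2&\ce,\ \tV/\tV&\tV/\tV,\ \ce
&15&\cb_\epsilon,\ \tV/\tJ_{0\eta}&\tV/\tJ_{\epsilon\eta},\ \ce\\
3&\ce,\ \tR/\tV&\tR/\tV,\ \ct
&16&\cb_\epsilon,\ \tR/\tP&\tR/\tP,\ \cf_\epsilon\\
4&\ce,\ \tO_{10}/\tR&\tR/\tV,\ \cd
&17&\cd,\ \tO_{\alpha\eta}/\tH&\tH/\tO_{\alpha\eta},\ \cd\\
5&\ce,\ \tO_{\alpha1}/\tR&\tO_{01}/\tR,\ \cb_\alpha
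&18&\cd,\ \tR/\tJ_{0\eta}&\tH/\tO_{1\eta},\ \ct\\
6&\ct,\ \tH/\tO_{01}&\tH/\tO_{01},\ \ct
&19&\cd,\ \tV/\tP&\tP/\tV,\ \cd\\
7&\ct,\ \tP/\tV&\tP/\tV,\ \ct
&20&\cd,\ \tV/\tJ_{0\eta}&\tJ_{0\eta}/\tO_{10},\ \ce\\
8&\ct,\ \tJ_{\alpha\eta}/\tR&\tJ_{0\eta}/\tR,\ \cb_\alpha
&21&\cd,\ \tR/\tP&\tH/\tR,\ \cf_1\\
9&\ct,\ \tJ_{\alpha\eta}/\tO_{01}&\tJ_{0\eta}/\tO_{\alpha1},\ \ce
&22&\cf_\epsilon,\ \tH/\tH&\tH/\tH,\ \cf_\epsilon\\
10&\ct,\ \tH/\tR&\tH/\tR,\ \cf_0
&23&\cf_\epsilon,\ \tP/\tP&\tP/\tP,\ \cf_\epsilon\\
11&\cb_\epsilon,\ \tO_{01}/\tH&\tO_{01}/\tH,\ \cb_\epsilon
&24&\cf_\epsilon,\ \tP/\tJ_{0\eta}&\tP/\tJ_{\epsilon\eta},\ \ct\\
12&\cb_\epsilon,\ \tO_{1\eta}/\tH&\tR/\tJ_{\epsilon\eta},\ \cd
&25&\cf_0,\ \tJ_{\alpha\eta}/\tH&\tJ_{0\eta}/\tH,\ \cb_\alpha\\
13&\cb_\epsilon,\ \tR/\tJ_{0\eta}&\tR/\tJ_{\epsilon\eta},\ \ct
&26&\cf_1,\ \tJ_{\alpha\eta}/\tH&\tP/\tJ_{\alpha\eta},\ \cd
\end{array}
\]}
\caption{The local moves.}\label{Tab:moves}
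\end{table}

\begin{lem}\label{L:local}
The local moves form a bijection from inputs to outputs. They preserve the outer edges, the number of marks of each kind, and the product. An array is reduced after a move if and only if it was reduced before.
\end{lem}

\begin{proof}
The inputs are listed by carrier, and each occurs once. The outputs with carrier $\ce$, $\ct$, $\cb$, $\cd$, $\cf$ come respectively from the moves
\begin{gather*}
\{1,2,9,15,20\},\quad\{3,6,7,13,18,24\},\quad\{5,8,11,14,25\},\\
\{4,12,17,19,26\},\quad\{10,16,21,22,23\},
\end{gather*}
and each output occurs once. The claims on edges and marks are read from the table.

Move 23 is the relation $s_1^\epsilon s_2s_1=s_2s_1s_2^\epsilon$. Every other move involves at most two pipes, and has a $\tP$ or an $\cf_1$ on one side exactly when it has one on the other. So the product is preserved.

The length of the word changes only in moves 16 and 24 with $\epsilon=1$, and there neither side is reduced. In every other case, a $\cb_1$, an $\tO_{11}$ or a marked $\tJ$ occurs on one side exactly when one of them occurs on the other.
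\end{proof}

\begin{rem}
Inputs without $y$-marks are distinguished by their outer edges, product and number of marks. On them the table is therefore the only possible one.
\end{rem}

\subsection{Trains}
Suppose $D\in\SBPD(n)$ has no $x$-marks in row $r+1$. Attach the carrier $\ce$ to the left of rows $r$ and $r+1$, and move it through all $n$ columns. Both rows are occupied at the right border, so it emerges as some $\cf_\epsilon$. Remove it, and call the resulting diagram $\rho_r(D)$. We call $\rho_r$ a \emph{row train} and $\epsilon$ its \emph{bit}. Lemma~\ref{L:local} gives the following.

\begin{prop}\label{P:train}
The map $D\mapsto(\rho_r(D),\epsilon)$ is a bijection from diagrams with no $x$-marks in row $r+1$ to pairs consisting of a diagram with no $x$-marks in row $r$ and a bit. We have
\[
w(D)=w(\rho_r(D))*s_r^\epsilon .
\]
If row $r$ of $D$ has $m$ marks $x$, then row $r+1$ of $\rho_r(D)$ has $m-\epsilon$. The number of $y$-marks in each column is unchanged.
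\end{prop}

The \emph{column train} $\gamma_c$ is the transpose of $\rho_c$.

\section{Bijection between super bumpless pipedreams and super pipedreams}\label{S:bijection}

\subsection{Removing the marks}\label{SS:remove}
Let $D\in\SBPD(n)$. Row $n$ never has marks, since its bottom edges are occupied. Put $E_{n-1}=D$ and
\[
E_{i-1}=\rho_{n-1}\cdots\rho_{i+1}\rho_i(E_i)\qquad(i=n-1,\dots,1).
\]
Then $E_i$ has no $x$-marks below row $i$. Let $S_i\subseteq[i,n-1]$ be the set of $r$ such that $\rho_r$ has bit $1$ in the passage from $E_i$ to $E_{i-1}$.

The diagram $E_0$ has only $y$-marks. Applying the transposed procedure to it gives sets $T_j\subseteq[j,n-1]$ and ends at $D_\id$.

By Proposition~\ref{P:train}, this is a bijection from $\SBPD(n)$ onto the set of all such families $(S_i),(T_j)$. The weight of $D$ is $\prod x_i^{|S_i|}\prod y_j^{|T_j|}$. If each $S_i$ is written as a decreasing word and each $T_j$ as an increasing word, then $w(D)$ is the product of
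\begin{equation}\label{E:word}
T_{n-1}\cdots T_1\,S_1\cdots S_{n-1}.
\end{equation}

\subsection{Assembling a super pipedream}
What remains is the Cauchy identity of \cite{FK}, for which Dennin \cite{De} gave a bijection. We include a short version that follows the algebraic proof.

Given $S,T\subseteq[k,n-1]$, define $M_a\subseteq\{x,y\}$ by putting $x\in M_a$ if $a\in S$ and $y\in M_a$ if $a\in T$. On each maximal interval $[a,b]$ on which these sets are nonempty, replace
\[
(M_a,\dots,M_b)\quad\text{by}\quad(M_b,M_a,\dots,M_{b-1}).
\]
Let $M$ be the new set at position $k$. The new sets at the other positions encode subsets $S',T'\subseteq[k+1,n-1]$.

The \emph{exchange} $(S,T)\mapsto(S',M,T')$ is a bijection onto all such triples, and it conserves both kinds of marks. We claim that
\begin{equation}\label{E:exchange}
TS\ \text{ and }\ S'\,k^\delta\,T'\ \text{ have the same product,}
\end{equation}
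where $\delta=1$ if $M\ne\emptyset$ and $\delta=0$ otherwise. Letters from different maximal intervals commute, so it suffices to treat one interval $[a,b]$. For $c=b-1,\dots,a$ in turn, apply
\[
s_c^\eta*s_{c+1}*s_c^\alpha=s_{c+1}^\alpha*s_c*s_{c+1}^\eta\qquad((\alpha,\eta)\ne(0,0))
\]
in the middle of the word, and commute the letters $c+1$ outward past the letters smaller than $c$. This gives \eqref{E:exchange}.

Now visit the cells $(i,j)$ with $i+j\le n$, row by row and from left to right. At $(i,j)$ the current sets $S_i$ and $T_j$ lie in $[k,n-1]$, where $k=i+j-1$. Apply the exchange, place $M$ in the cell, and replace $S_i,T_j$ by $S',T'$. At the end all the sets are empty. The resulting super pipedream is $\Theta(D)$.

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Every step is a bijection. The marks of $S_i$ end in row $i$ and those of $T_j$ end in column $j$, so the weight is preserved.

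By \eqref{E:exchange}, processing row $i$ moves $S_i$ leftward through all the $T_j$ in \eqref{E:word} without changing the product. The letter left at $(i,j)$ commutes with the updated $T_{j'}$ for $j'>j$, whose letters are at least $i+j+1$. So the letters of row $i$ can be collected, in decreasing order, to the left of all the $T_j$. After the last row we have the word of $\Theta(D)$.
\end{proof}

If $D$ has no $y$-marks, the cyclic shifts change nothing. In that case \emph{$S_i$ is the set of letters in row $i$ of $\Theta(D)$}.

\section{$\Theta$ preserves co-permutations}

There are no $y$-marks in this section, so moves 1, 5, 6, 9 and 11 do not occur.

For a word $z$, let $L_z(a,b)$ be the greatest length of a strictly increasing subsequence with letters in $[a,b]$. Write $z\equiv z'$ if $L_z=L_{z'}$. This relation is compatible with concatenation, because
\[
L_{zz'}(a,b)=\max_{a-1\le c\le b}\big(L_z(a,c)+L_{z'}(c+1,b)\big).
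\]
These invariants are familiar from $K$-theoretic jeu de taquin \cite{TY,BSa}.

For $v\in S_n$ and $1\le i,a<n$, put
\[
N_v(i,a)=\#\{i'\le i: v(i')\le n-a\}.
\]
These numbers determine $v$, and $N_v(i,a)\ge\max(0,i-a)$. So $v$ is determined by knowing whether $N_v(i,a)\ge m$ for each triple satisfying
\begin{equation}\label{E:range}
m\ge1,\qquad a+m>i.
\end{equation}
We express this condition through increasing subsequences for both kinds of diagrams.

\subsection{Pipedreams}
The next lemma is a form of the antidiagonal description of ranks in \cite{KM}.

\begin{lem}\label{L:PD}
Let $Q\in\PD(n)$ have row words $S_1,S_2,\dots$. Assuming \eqref{E:range}, we have $N_{w^*(Q)}(i,a)\ge m$ if and only if $L_{S_1\cdots S_i}(a,n)\ge m$.
\end{lem}

\begin{proof}
Extend $Q^*$ by bumps to the whole quadrant. Put the label $c$ at the top of column $c$ and let the labels travel down and to the left. At a bump the top label leaves to the left, and at a cross the larger label does. The label leaving row $i$ is $w^*(Q)(i)$.

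Call a label \emph{small} if it is at most $j=n-a$, and \emph{large} otherwise. Only large labels enter column $j$ from the right. Let $g(r,c)$ count the large labels on the bottom edges of $(r,c),\dots,(r,j)$, so that $g(0,c)=g(r,j+1)=0$. Then $g(r,c)-g(r-1,c)$ is $1$ if the label on the left edge of $(r,c)$ is small, and $0$ otherwise. It follows that $g(i,1)=N_{w^*(Q)}(i,a)$ and
\[
g(r,c)=\begin{cases}
g(r-1,c+1)+1&\text{at a bump,}\\
\max\big(g(r-1,c),\,g(r,c+1)\big)&\text{at a cross.}
\end{cases}
\]
Thus $g(i,1)$ is the greatest length of a chain of bumps in $[1,i]\times[1,j]$ that moves strictly down and strictly left.

The cell $(r,n-b)$ is a bump exactly when $b\in S_r$ or $b<r$. The $t$th cell of a chain of length $m$ has $b\ge a+t-1\ge i-m+t\ge r$, by \eqref{E:range}. So the chains of length $m$ are the increasing subsequences in the statement.
\end{proof}

\subsection{Lanes}
A tile of height $h$ in row $q$ is said to be in \emph{lane} $q-h$. The tiles of one lane in one row are consecutive, and only the first can have an occupied top edge. If that tile is $\tP$, the rest are $\tH$. So within a row, a lane has at most one $\tP$, and cannot have both a $\tP$ and a mark.

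Suppose that no row among $i,\dots,n$ has marks except possibly row $r$. For a given lane, let $U$ and $W$ be the decreasing words formed by its letters in rows $i,\dots,r$ and in rows $r+1,\dots,n$ respectively. The word of the lane is $UW$ if the lane has a mark in row $r$. Otherwise it is the decreasing word $WU$. Let $\omega_i(D)$ be the concatenation of the words of lanes $n,n-1,\dots,1$.

Row $q$ has exactly $q$ occupied bottom edges. For $1\le k\le q$, take the $k$th of these from the right, and let $\lambda^q_k$ be the number of empty bottom edges to its left. Then $\lambda^q_k$ is weakly decreasing in $k$, and $\lambda^n_k=0$. If row $q$ has no marks and $k<q$, then
\begin{equation}\label{E:lambda}
\lambda^{q-1}_k-\lambda^q_k=
\begin{cases}1&\text{if lane $k$ has a $\tP$ in row $q$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
To see this, let the $k$th occupied top edge from the right in row $q$ be in column $c$, so that $(q,c)$ is in lane $k$. Count the pipes entering and leaving the part of the row to the right of this tile. If the tile is $\tP$, the $k$th occupied bottom edge from the right is in column $c$. Otherwise the tile is $\tV$ or $\tJ$, the next tile is $\tV$ or $\tR$, and that edge is in column $c+1$.

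\subsection{Bumpless pipedreams}

\begin{lem}\label{L:cotrain}
We have $w^*(\rho_r(D))=w^*(D)*s_r$.
\end{lem}

\begin{proof}
Reflect each intermediate array of the train and toggle its left and right edges. Regard the image of $\ce$ as a crossing. The images of the other carriers contain at most one pipe. The first array then has product $w^*(D)*s_r$, and the last has product $w^*(\rho_r(D))$.

Move 2 becomes the braid relation. The image of any other move involves at most two pipes. Such a move, having no $y$-marks, has a $\tV$ or an $\ce$ on one side exactly when it has one on the other. So the product never changes.
\end{proof}

For $D\in\MBPD(n)$ and $0\le i<n$, put $z_i=\omega_{i+1}(E_i)$, with $E_i$ as in \S\ref{SS:remove}. Every lane contributes a decreasing word to $z_i$.

\begin{lem}\label{L:BPD}
Assuming \eqref{E:range}, we have $N_{w^*(D)}(i,a)\ge m$ if and only if $L_{z_i}(a,n)\ge m$.
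\end{lem}

\begin{proof}
Both conditions fail if $a+m>n$. So let $r=a+m-1$ and assume $i\le r<n$. The diagram $E_i$ is reached by trains $\rho_q$ with $q>i$. By Lemma~\ref{L:cotrain} these do not change $N_{w^*}(i,a)$, so we may assume $D=E_i$.

For $i\le q<n$, let $h_q$ be the column of the first empty bottom edge in row $q$. Row $q+1$ has no $\tO$, so it begins with $h_q-1$ tiles $\tV$ followed by an $\tR$. Hence $h_q$ is strictly increasing. In $D^*$, the tile at $(q+1,n+1-h_q)$ is $\tR$, and all other tiles weakly southeast of it are $\tP$.

To compute $w(D^*)$, put the label $c$ at the bottom of column $c$ and move the labels up and to the right, sending the larger label up at each $\tP$. Labels entering column $c$ from the left are smaller than $c$. So the labels $c\ge n+1-h_q$ rise straight to row $q+1$, and the smallest of them exits there. Thus $w^*(D)(q+1)=n+1-h_q$, and
\[
N_{w^*(D)}(i,a)=i-a+\#\{q\in[i,n-1]:h_q\le a\}.
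\]
This is at least $m$ exactly when $h_r\le a$, that is, when $\lambda^r_m>0$.

Suppose $\lambda^r_m>0$. For $k\le m$, let $q_k>r$ be least with $\lambda^{q_k}_k=0$. Then $q_m\le\dots\le q_1$, and by \eqref{E:lambda} lane $k$ contains the letter $q_k-k$. These $m$ letters form an increasing subsequence of $z_i$ whose first term is at least $a$.

Conversely, the first term of such a subsequence lies in a lane $k\ge m$, and hence in a row $q\ge a+k>r$. By \eqref{E:lambda}, $\lambda^r_m\ge\lambda^{q-1}_m\ge\lambda^{q-1}_k>0$.
\end{proof}

\subsection{The effect of a train on lanes}

\begin{prop}\label{P:lanes}
Let $i\le r<n$, and suppose that no row of $D$ among $i,\dots,n$ has marks except possibly row $r$. If $\rho_r$ has bit $\epsilon$, then
\[
\omega_i(D)\equiv\omega_i(\rho_r(D))\,r^\epsilon .
\]
\end{prop}

\begin{proof}
Let $c_1<\dots<c_{r-1}$ be the columns with an occupied top edge in row $r$. Put $c_0=0$ and $c_r=n+1$. Define $\iota_p,\chi_p\in\{0,1\}$ as follows.
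\begin{itemize}
\item $\iota_p=1$ if the carrier arrives at $c_p$ as $\cf_1$, or if move 19 is used there.
\item $\chi_p=1$ if move 14 with carrier $\cb_1$ is used at $c_p$.
\end{itemize}
Thus $\iota_0=\chi_0=\chi_r=0$ and $\iota_r=\epsilon$. Throughout, $k=r-p$.

\smallskip\noindent\textbf{Step 1: letters and marks.}
In a column $c$ with $c_p\le c<c_{p+1}$, the upper tile is in lane $k$. The lower tile is in lane $k$ if the upper tile is $\tR$, $\tH$ or $\tP$, and in lane $k+1$ otherwise. A tile below an $\tO$ is $\tR$ or $\tH$, and has no letter or mark. In particular, the words of the lanes numbered above $r$ do not change. We need three facts.

(i) \emph{Row $r$ contains the letter $p$ after the train if and only if it did before or $\iota_p=1$, for $1\le p<r$.} No move destroys an upper $\tP$. One is created exactly by moves 19 and 26, and the other moves with $\iota_p=1$, namely 23 and 24, already have one.

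(ii) \emph{Row $r+1$ contains the letter $p$ before the train if and only if it does afterwards or $\iota_p=1$, for $1\le p\le r$.} This letter belongs to a $\tV/\tP$ at $c_p$, or to an $\tR/\tP$ or $\tP/\tP$ in $[c_{p-1},c_p)$. No move creates these dominoes, and only 19 and 21 destroy them. After move 21, the carrier $\cf_1$ passes unchanged to $c_p$ by move 22. Conversely, an $\cf_1$ arriving at $c_p$ can be traced back through move 22 to move 16, 21 or 23 in $[c_{p-1},c_p)$.

(iii) \emph{Let $\mu_k$ count the marks of lane $k$ in row $r$ before the train, and $\mu'_k$ those in row $r+1$ afterwards. For $0\le p<r$,}
\begin{equation}\label{E:marks}
\mu_k+\iota_p+\chi_p=\mu'_k+\iota_{p+1}+\chi_{p+1}.
\end{equation}
Indeed, a mark carried into column $c_p$ is deposited in lane $k+1$ if the move is 15 or 20. For every other move it is counted by $\iota_p+\chi_p$, and nothing is deposited in lane $k+1$. So \eqref{E:marks} expresses conservation of marks on the columns $[c_p,c_{p+1})$.

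\smallskip\noindent\textbf{Step 2: eliminating $\chi$.}
For each $p$ with $\chi_{p+1}=1$, in increasing order, formally reassign one mark of $D$ from lane $k$ to lane $k-1$. We claim that this changes $\omega_i(D)$ only up to $\equiv$.

The carrier $\cb_1$ arriving at $c_{p+1}$ was produced by move 8, 14 or 25. Hence $p\ge1$, $c_{p+1}=c_p+1$, and $\mu_k+\chi_p=1$. So lane $k$ has exactly one mark when its turn comes. Neither lane has a $\tP$ in row $r$.

Let $U,W$ and $U',W'$ be the upper and lower words of lanes $k$ and $k-1$. The letters of $U$ and $U'$ are at most $p$. The least letter of $W$ is $p+1$, from the $\tV/\tP$ at $c_{p+1}$. The letters of $W'$ exceed $p+1$.

Moreover, if $U$ is nonempty, then so is $U'$, and $\max U<\max U'$. Indeed, suppose lane $k$ has a $\tP$ in a row $q\in[i,r-1]$. Then \eqref{E:lambda} and $c_{p+1}=c_p+1$ give
\[
\lambda^{q-1}_{k-1}\ge\lambda^{q-1}_k>\lambda^{r-1}_k=\lambda^{r-1}_{k-1}.
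\]
So lane $k-1$ has a $\tP$ in a row of $[q,r-1]$, and its letter exceeds $q-k$.

We deduce that
\[
UW\,W'U'\ \equiv\ UW\,U'W'\ \equiv\ WU\,U'W'.
\]
Every increasing subsequence of an outer word occurs in the middle word. One that occurs in the middle word but not the first uses both $U'$ and $W'$; replace its letter from $U'$ by $\min W$. One that occurs in the middle word but not the third uses both $U$ and $W$; replace its letter from $W$ by $\max U'$. Neither replacement enlarges the range of letters. The reassignment turns the first or second word into the third, which proves the claim.

Lane $k$ now has $\nu_k=\mu_k+\chi_p-\chi_{p+1}$ marks, and \eqref{E:marks} becomes
\begin{equation}\label{E:marks2}
\nu_k+\iota_p=\mu'_k+\iota_{p+1}.
\end{equation}

\smallskip\noindent\textbf{Step 3: one lane at a time.}
Let $Z_k$ be the word of lane $k$ after Step 2, and $Z'_k$ its word in $\rho_r(D)$. We show that
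\begin{equation}\label{E:lane}
p^{\iota_p}\,Z_k\ \equiv\ Z'_k\,(p+1)^{\iota_{p+1}}.
\end{equation}
By (i) and (ii), the two sides have the same set of letters. Call a letter \emph{low} if it is at most $p$, and \emph{high} otherwise. On each side the low letters weakly decrease, and so do the high letters. An increasing subsequence therefore has at most one letter of each kind.

In both $Z_k$ and $Z'_k$, the low letters come first if the lane is marked and last if it is not. For $Z'_k$ this uses the fact that a marked lane has no $\tP$ in row $r+1$. So if the common value in \eqref{E:marks2} is zero, neither side of \eqref{E:lane} has an increasing pair. If it is positive, then on both sides a copy of the largest low letter precedes a copy of the smallest high letter, whenever both exist. Any interval containing a low and a high letter contains these two. This proves \eqref{E:lane}.

Applying \eqref{E:lane} for $p=0,1,\dots,r-1$ in turn proves the proposition.
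\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
By Lemmas~\ref{L:PD} and \ref{L:BPD}, it suffices to show, assuming \eqref{E:range}, that for all $b$
\begin{equation}\label{E:goal}
L_{z_i}(a,b)\ge m\iff L_{S_1\cdots S_i}(a,b)\ge m.
\end{equation}
We induct on $i$. For $i=0$ both words are empty. For $i>0$, Proposition~\ref{P:lanes} applied to $\rho_i,\dots,\rho_{n-1}$ gives
\[
\omega_i(E_i)\equiv z_{i-1}S_i.
\]

Each lane contributes a decreasing word to $\omega_i(E_i)$, since a marked lane has $U$ empty. In an increasing subsequence of length $m$ with letters at least $a$, the $t$th term has letter at least $a+t-1$ and lane at least $m-t+1$. Its row is thus at least $a+m>i$, so the subsequence lies in $z_i$.

Hence $L_{z_i}(a,b)\ge m$ if and only if $L_{z_{i-1}S_i}(a,b)\ge m$. Since $S_i$ is decreasing, this says that either $L_{z_{i-1}}(a,b)\ge m$, or $L_{z_{i-1}}(a,c-1)\ge m-1$ for some $c\in S_i\cap[a,b]$. As $a+m-1>i-1$, the induction hypothesis lets us replace $z_{i-1}$ by $S_1\cdots S_{i-1}$ in both inequalities; the second is trivial if $m=1$. This proves \eqref{E:goal}.
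\end{proof}

\section{The reduced case}

\subsection{Row and column trains commute}

\begin{lem}\label{L:commute}
Let $D\in\SBPD(n)$ be reduced, with no $x$-marks in row $r+1$ and no $y$-marks in column $c+1$. Then $\rho_r\gamma_c(D)=\gamma_c\rho_r(D)$, and each train has the same bit in both orders.
\end{lem}

\begin{proof}
The trains interact only in a $2\times2$ array $\left(\begin{smallmatrix}A&B\\C&Z\end{smallmatrix}\right)$. Call this array, with a row carrier on its left and a column carrier on top, a \emph{block}. Its second row has no $x$-marks and its second column has no $y$-marks. In particular $Z\ne\tO$. The \emph{type} of a block consists of its outer edges, its product, and the monomial in $x$ and $y$ that counts its marks.

The two orders of passing the carriers through the array are bijections onto the same set. By Lemma~\ref{L:local}, both preserve the type, and both preserve reducedness in each direction. We show that, with one exception, a reduced block is determined by its type.

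The outer edges and the underlying tile $A$ determine all inner edges. The monomial then determines the remaining choices, namely the mark on $A$ if $A=\tO$, or the subscripts of any carriers $\cf$. So it suffices to recover $A$.

First, blocks with $A=\tJ$ and $A=\tP$ cannot have the same type. If both tiles fit the outer edges, then $B$ and $C$ are not $\tO$ in either block. All marks lie on the carriers, so the carriers agree. As the words are reduced, the pipes in the two arrays would then join the same pairs of edges. But the left edge of $A$ is joined to its top edge only when $A=\tJ$.

Call the left side \emph{free} if only its upper outer edge is occupied. The row carrier is then $\ct$ or $\cd$, according as the left edge of $A$ is occupied or empty. If the left side is not free, that edge is determined. Define freeness of the top by transposition.

\textbf{Neither side is free.} It remains to distinguish $\tR$ from $\tO$. With $A=\tR$ the block has no marks, and with $A=\tO$ it has at least one.

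\textbf{One side is free}, say the left. If $A$ is $\tH$, $\tJ$ or $\tP$, the row carrier is $\ct$ and $B$ has an occupied left or top edge, so there is no $x$-mark. Otherwise the carrier $\cd$ supplies one. So the type determines the left edge of $A$. Finally, $A=\tR$ gives exactly one mark and $A=\tO$ gives more.

\textbf{Both sides are free.} Let $u=1$ if the right edge of $B$ is empty, and $v=1$ if the bottom edge of $C$ is empty; otherwise let them be $0$. The possible monomials are
\[
\begin{array}{c|cccccc}
A&\tJ&\tP&\tH&\tV&\tR&\tO\\ \hline
&x^uy^v&1&y^{1+v}&x^{1+u}&xy&x^2y\text{ or }xy^2 .
\end{array}
\]
The only coincidence not yet excluded is between $\tJ$ and $\tR$ when $u=v=1$. The two blocks are
\[
\begin{pmatrix}\tJ&\tO_{10}\\ \tO_{01}&\tR\end{pmatrix}\text{ with carriers }\ct,\ct,
\qquad
\begin{pmatrix}\tR&\tJ\\ \tJ&\tR\end{pmatrix}\text{ with carriers }\cd,\cd.
\]
Moves 9 and 4, followed by the transposes of 8 and 12, send the first block to $\left(\begin{smallmatrix}\tJ&\tR\\ \tR&\tJ\end{smallmatrix}\right)$ with carriers $\cd,\cd$. This block and its image are both fixed by transposition. So the two orders agree on the first block, and therefore also on the second.
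\end{proof}

\subsection{Trains and undroops}
In a reduced diagram, suppose $(r,c)$ is $\tO$ and $(r+1,c)$ is not. Follow the pipe at $(r+1,c)$ to the right until it reaches a $\tJ$ or the border. At every vertical grid line it crosses, move the occupied edge from row $r+1$ to row $r$, unless both are occupied. We call this \emph{lifting at $(r,c)$}. It undroops the pipe into $(r,c)$, and shifts the intervening kinks and blanks of row $r$ down. If the pipe reaches the border, it also removes a crossing.

On reduced diagrams, the $F$-moves of \cite{HSY} are liftings. The column moves in steps (2) and (3) of \cite[Definition~3.1]{GH} are transposed liftings.

Now consider a row train on a reduced diagram. The carriers $\ce,\ct,\cb_0,\cf_0$ change nothing until they meet an $x$-mark. If that mark is above an $\tO$, move 1 swaps the two marks. Otherwise move 4 or 12 produces $\cd$. The carrier then remains $\cd$ or $\cf_1$ until it reaches the border or the next lower $\tJ$, where move 18 or 20 applies. Move 24 with $\cf_1$ is excluded by reducedness.

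So a train with a single $x$-mark performs a swap or a lifting. If there are no $y$-marks, a train moves exactly the edges moved by the liftings at the various blanks of row $r$. In both cases the bit is $1$ exactly when a lifting reaches the border.

\subsection{Proof of the remaining statements}

\begin{proof}[Proof of Theorem~\ref{T:main}(c)]
We first compare $\Theta$ with $\Phi$. The map $\Phi$ takes the rightmost blank $(r,c)$ in the lowest row that has blanks, and moves it down by repeated liftings. When a lifting in row $a$ reaches the border, it records the letter $a$ in row $r$ and turns to the next blank.

After the first lifting, the tile $(r+1,c)$ is $\tV$ or $\tJ$. So the liftings at the other blanks of row $r$ stay in columns at most $c$. The later liftings of the first blank involve only columns greater than $c$. We may therefore perform all liftings in row $r$ first, from right to left, and then treat the blanks of row $r+1$ in the same way. Each lifting in row $r$ runs to the next original lower $\tJ$, the column of the next blank, or the border, whichever comes first. Together they make up $\rho_r$. Hence $\Phi(D)=\Theta(D)$.

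Next we compare $\Theta$ with $\varphi$, by induction on $|D|$. Let $i$ be the highest row of $D$ with a blank. Gao and Huang distinguish the rightmost blank $(i,c)$ and move it to the right. If its right neighbor is blank, that neighbor becomes distinguished; otherwise they apply a column move. When the blank disappears, a reduced diagram $\nabla D$ remains, and $\varphi(D)$ is $\varphi(\nabla D)$ with one cross added in row $i$.

Let $D^\circ$ be $D$ with the mark at $(i,c)$ changed to $y$. By the description above,
\[
\nabla D=\gamma_{n-1}\cdots\gamma_c(D^\circ).
\]
The row trains that produce $S_{n-1},\dots,S_{i+1}$ do not touch row $i$, so they have the same bits for $D$ and $D^\circ$. By Lemma~\ref{L:commute}, they also have the same bits for $D^\circ$ and $\nabla D$. Below row $i$, therefore, $\Theta(D)$ agrees with $\Theta(\nabla D)=\varphi(\nabla D)$, and hence with $\varphi(D)$.

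Both $\Theta(D)$ and $\varphi(D)$ are reduced pipedreams for $w(D)$ with no crosses above row $i$. Their $i$th rows are thus decreasing reduced words for the same permutation, and so are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:mirror}]
Assume $n\ge2$. Divide both sets into classes according to $(w,w^*,\wt)$. By Theorem~\ref{T:main}, $\Theta$ matches corresponding classes, and the reduced diagrams form a union of classes.

On both sides, the involution exchanges $w$ with $w^*$ and replaces the number $m_i$ of marks in row $i$ by $n-i-m_i$. It fixes no class, since it changes $m_{n-1}$. From each pair of classes choose one, taking a reduced class if there is one. Use $\Theta$ on the chosen class and $D\mapsto\Theta(D^*)^*$ on the other.

If both classes are reduced, their bumpless pipedreams have no $\tJ$ and are determined by their permutations. Both classes are then singletons, so the map agrees with $\Theta$ on each. Hence it extends $\varphi$.
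\end{proof}

\section{An example}\label{S:example}
Let $D\in\MBPD(6)$ be the diagram on the left, with no $\tJ$ marked. It has weight $x_1^2x_2^2x_3$, permutation $214635$ and co-permutation $315642$.
\[
D=\begin{matrix}
\tO&\tO&\tR&\tH&\tH&\tH\\
\tO&\tO&\tV&\tR&\tH&\tH\\
\tO&\tR&\tP&\tJ&\tR&\tH\\
\tR&\tP&\tJ&\tR&\tJ&\tR\\
\tV&\tV&\tR&\tP&\tH&\tP\\
\tV&\tV&\tV&\tV&\tR&\tP
\end{matrix}
\qquad\qquad
E_2=\begin{matrix}
\tO&\tO&\tR&\tH&\tH&\tH\\
\tO&\tO&\tV&\tR&\tH&\tH\\
\tR&\tH&\tP&\tJ&\tR&\tH\\
\tV&\tR&\tJ&\tR&\tP&\tH\\
\tV&\tV&\tR&\tP&\tJ&\tR\\
\tV&\tV&\tV&\tV&\tR&\tP
\end{matrix}
\]
The train $\rho_3$ uses moves 4, 21, 24, 8, 13, 10. It has bit $0$ and leaves a mark on the $\tJ$ at $(4,3)$. The train $\rho_4$ uses moves 2, 3, 8, 16, 26, 21 and has bit $1$, and $\rho_5$ changes nothing. So $S_3=\{4\}$, and $E_2$ is as shown. Continuing gives $S_2=\{3,5\}$ and $S_1=\{1,3\}$. Listing the letters by rows,
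\[
\Theta(D)=31\mid53\mid4,\qquad w^*(\Theta(D))=315642.
\]

Now compute $\Phi(D)$. Its first move, in the blank and doublecross case of \cite{HSY}, agrees with $\rho_3$. Its second, in the noncrossing and terminal case, only erases the mark at $(4,3)$ and records the letter $4$ in row $3$. What remains is reduced, with permutation $s_1s_3s_5s_4$ and weight $x_1^2x_2^2$. Exactly one pipedream has this permutation and weight, so
\[
\Phi(D)=31\mid54\mid4,\qquad w^*(\Phi(D))=316542\ne w^*(D).
\]
In terms of Lemma~\ref{L:PD}, the word $31534$ has an increasing subsequence of length $3$, and $31544$ does not.

\end{document}
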